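\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\title{Doubled ladders, Hamiltonian embeddings, and the genus of complete graphs with a large hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the join $\overline{K_m}+K_n = K_{m+n}-K_m$ has the same orientable genus as $K_{m,n}$ whenever $m \geq n-1$, $n \geq 8$, and $n \neq 11$. Apart from these small values of $n$, this settles a problem of Ellingham and Stephens. The main step is an orientable embedding of $K_n$ whose faces are all Hamiltonian cycles, for every $n \geq 14$ that Euler's formula permits. Such embeddings were previously known only for a set of orders of density zero. We build them from a family of index 2 current graphs containing two copies of one ladder, and we show that no current graph with a single vortex produces them directly.
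\end{abstract}

\section{Introduction}

Many cases of the Map Color Theorem~\cite{Ringel-MapColor} begin with an embedding of a complete graph with a small ``hole,'' that is, with the edges of a small clique removed. At the other extreme, the hole contains about half of the vertices or more. The graph is then the join $\overline{K_m}+K_n$ with $m \geq n-1$, and the best one can hope for is that the edges of $K_n$ fit inside the faces of a genus embedding of $K_{m,n}$. In the tightest case, $m = n-1$, this is closely tied to embedding $K_n$ so that every face is a Hamiltonian cycle.

Ellingham and Stephens~\cite{ES-Nonorientable} solved the nonorientable version of this problem, but the orientable version has been more resistant. In \cite{ES-Orientable}, they handled even $n$ with $m \geq n$, and they found orientable embeddings of $K_n$ with Hamiltonian faces for $n = 2^p+2$, $p \geq 3$, by repeated doubling. Ellingham and Schroeder~\cite{EllinghamSchroeder} reached more orders using complete tripartite graphs. To our knowledge, these remain the best results. They leave both the case $m = n-1$ and the case of odd $n$ open outside a set of values of $n$ of density zero. One source of difficulty is that the faces of such an embedding decompose the complete digraph into Hamiltonian cycles. For even $n$, the mere existence of such a decomposition is a theorem of Tillson~\cite{Tillson}, and it fails for $n = 6$.

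We prove that $\overline{K_m}+K_n$ has orientable genus $\lceil (m-2)(n-2)/4 \rceil$ for all $m \geq n-1$ and all $n \geq 8$ other than $n = 11$, which we were unable to decide. Our starting point is an idea from Sun's work on Jungerman ladders~\cite{Sun-Index2}. When a ladder yields current graphs for only one parity of its length, two copies of it can still be placed in an index 2 current graph, provided that their ends are connected asymmetrically. In our setting, a single ladder and its double produce embeddings that fall one edge short of having only Hamiltonian faces. A global form of Kirchhoff's current law, which also underlies Sun's impossibility theorem, shows that some defect of this kind is to be expected. To remove it, we double once more: we join an entire embedding to its mirror image, again asymmetrically, and cancel the two defects against each other.

Several of our tools have precedents. The first half of Lemma~\ref{lem-double} is the doubling step of Ellingham and Stephens~\cite{ES-Orientable}. Joining copies of an embedding through a complete bipartite or tripartite graph also appears in Bonnington \emph{et al.}~\cite{Bonnington}, and the lift in Lemma~\ref{lem-rainbow} is in the spirit of Bouchet's covering triangulations~\cite{Bouchet-Folds}. Lemma~\ref{lem-handle} uses the classical handle for adding a missing triangle~\cite{Ringel-MapColor}.

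\section{Embeddings with Hamiltonian faces}

All surfaces are orientable, and $\gamma(G)$ is the minimum genus of $G$. For background, see Gross and Tucker~\cite{GrossTucker}. Permutations are composed from right to left, and a permutation is \emph{cyclic} if it has a single orbit.

We specify embeddings by their faces. A \emph{cover} of a connected simple graph is a set of directed cycles that traverses each edge exactly once in each direction. Each passage $p \to v \to q$ of one of these cycles is a \emph{corner} at $v$, and the \emph{rotation} of $v$ is the permutation $p \mapsto q$ of its neighbors. A cover is the set of faces of an embedding if and only if every rotation is cyclic. In that case, the corners at each vertex are cyclically ordered. We will need the following elementary fact:
\begin{enumerate}
\item[(R)] Suppose four corners occur in the cyclic order $c_1, c_2, c_3, c_4$ at some vertex. If we exchange the outgoing arcs of $c_1$ and $c_3$, and also those of $c_2$ and $c_4$, then the rotation is still cyclic.
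\end{enumerate}
Indeed, the first exchange splits the rotation into two orbits that separate $c_2$ from $c_4$, and the second exchange merges them.

An embedding is \emph{Hamiltonian} if all of its faces are Hamiltonian cycles. A Hamiltonian embedding of $K_n$ has $n-1$ faces and genus $(n-2)(n-3)/4$, so it requires $n \equiv 2, 3 \pmod{4}$. Placing a new vertex in each face turns it into a triangular embedding of $\overline{K_{n-1}}+K_n$. By counting triangles, every triangular embedding of that graph arises in this way.

A \emph{near-Hamiltonian embedding of order $n$} is an embedding of $K_n$ minus one edge $xy$ that has $n-2$ Hamiltonian faces and one further face $w$, a cycle through all the vertices except $x$ and $y$.

Write
$$g(m,n) = \left\lceil \frac{(m-2)(n-2)}{4} \right\rceil.$$
Ringel~\cite{Ringel-Bipartite} proved that $\gamma(K_{m,n}) = g(m,n)$ for $m, n \geq 2$, so $\gamma(\overline{K_m}+K_n) \geq g(m,n)$. The only other result that we quote is the following.

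\begin{theorem}[Ellingham and Stephens~\cite{ES-Orientable}]
If $n \geq 4$ is even and $m \geq n$, then $\gamma(\overline{K_m}+K_n) = g(m,n)$. Also, $\gamma(\overline{K_9}+K_{10}) = 14$, i.e., $K_{10}$ has a Hamiltonian embedding.
\label{thm-es}
\end{theorem}

Given a vertex $\infty$ that lies on every cycle of a cover and is adjacent to all other vertices, we use the following notation. The set of the other vertices is $V$, its size is $N$, and the rotation of $\infty$ is $\alpha$. Deleting $\infty$ turns the cycles into paths $P_v$, $v \in V$, where $P_v$ begins at $\alpha(v)$ and ends at $v$.

\subsection{Current graphs}

Our symmetric embeddings come from current graphs, but they are easier to check from a list of \emph{base cycles}. A cyclic group acts by translation on the numbered vertices and fixes the lettered ones, and the faces are the translates of the base cycles. The \emph{index} is the number of orbits of numbered vertices, and the fixed vertices play the role of \emph{vortices}.

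To find the rotation of a numbered vertex, we take each corner of a base cycle at a vertex in the same orbit and translate it to that vertex. The resulting rotations, one for each orbit, are the logs of the current graph. If every rotation obtained in this way is a cyclic permutation of the correct set of neighbors, then each arc is used exactly once, and we have an embedding.

\section{A ladder and its double}\label{sec-ladder}

Let $k \geq 1$. The two sequences
$$U = (0, 1, -2, 3, -4, \dotsc) \quad\text{and}\quad W = (-1, 2, -3, 4, \dotsc),$$
each stopped at its entry of absolute value $k$, partition $\Z_{2k+1}$. When $k$ is odd, $U$ ends in $k$ and $W$ ends in $-k$. When $k$ is even, it is the other way around. In the current graph, they label the top and bottom horizontals of a \emph{ladder} whose rungs carry the currents $3, 5, \dotsc, 2k-1$. Set
$$D^- = (-1, -3, \dotsc, 1-2k) \quad\text{and}\quad D^+ = (3, 5, \dotsc, 2k-1),$$
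where $D^+$ is empty if $k = 1$. Together with $1$, these list each nonzero element of $\Z_{2k+1}$ once.

Suppose $U$ and $W$ are subpaths of a base cycle. The corner at $j$, for $1 \leq j < k$, contributes $1-2j \mapsto -1-2j$ to the rotation of $0$. The corner at $-j$, for $2 \leq j < k$, contributes $2j-1 \mapsto 2j+1$. Hence, for either parity of $k$, the ladder contributes the three strings
\begin{equation}
(\mathrm{in}(0),\, 1), \qquad (D^-,\, \mathrm{out}(k)), \qquad (\mathrm{in}(-1),\, D^+,\, \mathrm{out}(-k))
\label{eq-ladder}
\end{equation}
of consecutive entries. Here $\mathrm{in}(v)$ and $\mathrm{out}(v)$ are the predecessor and successor of $v$ on the base cycle, translated by $-v$.

\begin{proposition}
There is a near-Hamiltonian embedding of order $2k+3$ for all odd $k \geq 1$.
\label{prop-index1}
\end{proposition}
\begin{proof}
Take the translates of $(x, U, y, W)$ under $\Z_{2k+1}$, and let $w$ be the cycle with arcs $i \to i-1$. By \eqref{eq-ladder}, the rotation of $0$ is $(x, 1, D^-, y, D^+)$. The rotations of $x$ and $y$ are both $i \mapsto i+k$, and $k$ generates $\Z_{2k+1}$.
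\end{proof}

For even $k$, the same base cycle fails, since the rotation of $0$ breaks into two orbits. With two copies of the ladder, the parity of $k$ no longer matters.

\begin{proposition}
There is a near-Hamiltonian embedding of order $4k+4$ for all $k \geq 1$.
\label{prop-index2}
\end{proposition}
\begin{proof}
The numbered vertices are $a_i$ and $b_i$, $i \in \Z_{2k+1}$, and a sequence used as a subscript stands for the corresponding sequence of vertices. For odd $k$, the first base cycle is
$$H_0 = (x,\ a_U,\ b_{U+k},\ y,\ a_W,\ b_{W+k}).$$
For even $k$, we interchange $b_{U+k}$ and $b_{W+k}$. In both cases, the four pieces are connected by
$$b_0 \to x \to a_0, \qquad a_k \to b_k, \qquad a_{-k} \to b_{k-1}, \qquad b_{-1} \to y \to a_{-1}.$$
The second base cycle is
$$H_1 = (x, b_{-2}, a_4, b_{-4}, \dotsc, a_{2k}, b_{-2k}, b_0, a_2, a_1, y, b_{-1}, a_3, b_{-3}, \dotsc, a_{2k-1}, b_{1-2k}, a_0),$$
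which for $k = 1$ reads $(x, b_1, b_0, a_2, a_1, y, b_2, a_0)$. Finally, $w$ has the arcs $a_i \to b_{i-4} \to a_{i-4}$. It is a single cycle because $4$ is invertible.

These cycles contribute the following strings, where the first row comes from \eqref{eq-ladder}:
$${\small\begin{array}{c|l|l}
 & \text{at } a_0 & \text{at } b_0 \\ \hline
H_0 & (x, a_1),\ (a_{D^-}, b_0),\ (y, a_{D^+}, b_{-2}) & (a_0, b_1),\ (b_{D^-}, y),\ (a_2, b_{D^+}, x) \\
H_1 & (a_1, y),\ (b_{-2}, a_{-1}),\ (b_{-4}, b_{-6}, \dotsc, b_{-4k}, x) & (y, a_4),\ (b_1, a_2),\ (x, a_6, a_8, \dotsc, a_{4k}, b_{-1}) \\
w & (b_0, b_{-4}) & (a_4, a_0)
\end{array}}$$
The block $a_6, \dotsc, a_{4k}$ is empty when $k = 1$. The strings combine into the logs
\begin{equation}
\begin{array}{rl}
a_0. & x,\ a_1,\ y,\ a_{D^+},\ b_{-2},\ a_{D^-},\ b_0,\ b_{-4}, b_{-6}, \dotsc, b_{-4k} \\
b_0. & x,\ a_6, a_8, \dotsc, a_{4k},\ b_{D^-},\ y,\ a_4,\ a_0,\ b_1,\ a_2,\ b_{D^+}
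\end{array}
\label{eq-logs}
\end{equation}
and each log lists every other vertex once. The rotations of $x$ and $y$ are both given by $b_i \mapsto a_i \mapsto b_{i-2}$, which is cyclic.
\end{proof}

\section{The bad news: one vortex is never enough}

It is tempting to look for Hamiltonian embeddings of $K_n$ in the same way, with one vortex in place of two. Summing currents over the whole graph, as in Sun~\cite{Sun-Index2}, rules this out for every index.

\begin{proposition}
If an orientation-preserving automorphism of a Hamiltonian embedding of $K_n$ fixes a vertex, then its order is at most $2$.
\end{proposition}
\begin{proof}
Let $\sigma$ have order $d$ and fix $\infty$. It commutes with the cyclic permutation $\alpha$, so it acts on $V$ as a power of $\alpha$. Thus, all of its orbits on $V$ have size $d$, and $\alpha^r$ generates $\langle \sigma \rangle$, where $r = N/d$. Choose $h\colon V \to \Z_d$ with $h(\sigma v) = h(v)+1$, and give each arc $u \to v$ inside $V$ the current $h(v)-h(u)$. Currents are constant on orbits of arcs.

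For any $v \in V$, the paths $P_v, P_{\alpha v}, \dotsc, P_{\alpha^{r-1}v}$ contain exactly one arc from each orbit. The sum of their currents telescopes to $h(v)-h(\alpha^r v)$, a generator of $\Z_d$. But reversing arcs permutes the orbits and negates the currents, so this sum is its own negative. Hence $d \leq 2$.
\end{proof}

\section{The good news: Hamiltonian embeddings of complete graphs}

\begin{theorem}
For $n \geq 10$, $n \neq 11$, the complete graph $K_n$ has a Hamiltonian embedding if and only if $n \equiv 2, 3 \pmod{4}$.
\label{thm-ham}
\end{theorem}

We treat the residues modulo $8$ separately. Each construction takes two copies of a smaller embedding, on $V$ and on $V' = \{v' \mid v \in V\}$, and joins them through a Hamiltonian embedding of $K_{N,N}$.

For odd $N$, we use the following \emph{scaffold}. Choose bijections $\ell\colon V \to \Z_N$ and $\ell'\colon V' \to \Z_N$, and a cyclic permutation $\rho$ of $\Z_N$ such that $\rho(c)-c$ is invertible for all $c$. For $c \in \Z_N$, let $B_c$ consist of the arcs
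$$v \to u' \text{ with } \ell(v)+\ell'(u') = c \qquad\text{and}\qquad u' \to v \text{ with } \ell(v)+\ell'(u') = \rho(c).$$
Two steps along $B_c$ increase $\ell$ by $\rho(c)-c$, so $B_c$ is a Hamiltonian cycle. Around a vertex of $V$, the corner of $B_c$ is followed by that of $B_{\rho^{-1}(c)}$, and around a vertex of $V'$, it is followed by that of $B_{\rho(c)}$. Thus, the cycles $B_c$ form a Hamiltonian embedding. Unless stated otherwise, $\rho(c) = c+1$.

\subsection{$K_{8r+2}$ and $K_{8r+3}$}\label{sec-double}

Let $\Phi$ be a Hamiltonian or near-Hamiltonian embedding on $V \cup \{\infty\}$, where $N$ is odd and, in the latter case, $\infty \neq x, y$. Let $P_v'$ be the copy of $P_v$ on $V'$ traversed backwards, from $v'$ to $\alpha(v)'$. Suppose $\theta$ is a permutation of $V$ such that
$$\kappa = \alpha\theta^{-1}\alpha^{-1}\theta$$
is cyclic.

We define an embedding $\Phi_\theta$ on $V \cup V' \cup \{\infty\}$. Take any $\ell$ and any admissible $\rho$, and set $\ell'(\theta(v)') = -2\ell(v)$. The arc $v \to \theta(v)'$ lies in $B_{-\ell(v)}$, so each face of the scaffold contains exactly one such arc. Replace that arc by $v \to \infty \to \theta(v)'$, keeping the name $B_c$ for the longer cycle. Then add the \emph{long faces}
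$$L_v = (\infty,\ P_v,\ P'_{\theta(v)}), \qquad v \in V.$$

This is a cover, and we check its rotations. If the rotation of $v$ is $(\infty, p_1, \dotsc, p_d)$ in $\Phi$ and $(\theta(v)', q_1, \dotsc, q_{N-1})$ in the scaffold, then it is now
$$(\infty, p_1, \dotsc, p_d, \theta(v)', q_1, \dotsc, q_{N-1}).$$
Likewise, if the rotation of $\theta(v)$ in $\Phi$ is $(\infty, p_1, \dotsc, p_d)$ and that of $\theta(v)'$ in the scaffold is $(v, q_1, \dotsc, q_{N-1})$, then the latter becomes
$$(v, p_d', \dotsc, p_1', \infty, q_1, \dotsc, q_{N-1}).$$
The rotation of $\infty$ is $v \mapsto \theta(v)' \mapsto \kappa(v)$. All of these are cyclic, so $\Phi_\theta$ is an embedding. For later use, we record the order of the corners, where $c = -\ell(v)$:
\begin{enumerate}
\item[(O1)] Around $v$, the long faces are consecutive, starting with the one that contains $\infty \to v$. They are followed by $B_{\rho^{-1}(c)}, B_{\rho^{-2}(c)}, \dotsc, B_c$.
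\item[(O2)] Around $\theta(v)'$, the long faces are consecutive, ending with the one that contains $\theta(v)' \to \infty$. They are followed by $B_c, B_{\rho(c)}, \dotsc, B_{\rho^{-1}(c)}$.
\end{enumerate}

\begin{lemma}
If $N$ is odd and $K_{N+1}$ has a Hamiltonian embedding, then so do $K_{2N}$ and $K_{2N+1}$.
\label{lem-double}
\end{lemma}
\begin{proof}
Choose $\theta$ so that $\theta^{-1}\alpha^{-1}\theta = \alpha$. Then $\kappa = \alpha^2$ is cyclic, and $\Phi_\theta$ is a Hamiltonian embedding of $K_{2N+1}$.

For $K_{2N}$, label the scaffold instead so that $\ell(\kappa(v)) = \ell(v)+1$ and $\ell'(\theta(v)') = -\ell(v)$. Then $B_0$ consists of the arcs $v \to \theta(v)' \to \kappa(v)$. Replace $B_0$ by the $N$ Hamiltonian cycles $(P_v, P'_{\theta(v)})$, which use each of its arcs once. At every vertex, this inserts the rotation from $\Phi$ or its mirror image, with $\infty$ deleted, into the former corner of $B_0$. Hence all rotations stay cyclic.
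\end{proof}

\subsection{$K_{8r+7}$}

Here, Lemma~\ref{lem-double} would need a Hamiltonian embedding of $K_{4r+4}$, which Euler's formula forbids. We substitute the embedding from Proposition~\ref{prop-index2}. The first step is to choose $\infty$ and $\theta$.

\begin{lemma}
For all $k \geq 1$, the embedding in Proposition~\ref{prop-index2} has distinct numbered vertices $\infty, e, s, t$, and there is a permutation $\theta$ of $V$, such that:
\begin{enumerate}
\item[(i)] $w$ contains $e \to \infty \to s$, and another face contains $s \to t \to \infty$;
\item[(ii)] $\theta$ fixes $x$, $e$, and $t$, while $\theta(s) = y$ and $\theta(y) \neq s$;
\item[(iii)] $\kappa$ is cyclic.
\end{enumerate}
\label{lem-theta}
\end{lemma}
\begin{proof}
For $k = 1$, take $(\infty, e, s, t) = (a_0, b_0, b_2, b_1)$. The path $s \to t \to \infty$ is a translate of $b_1 \to b_0 \to a_2$ in $H_1$. For $k \geq 2$, take $(\infty, e, s, t) = (b_0, a_4, a_0, a_2)$. The path is now a translate of $a_{k-1} \to a_{-k} \to b_{k-1}$ in $H_0$. This gives (i).

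By \eqref{eq-logs}, for $k \geq 2$ we have
$$\alpha = (x,\ G_1,\ y,\ e,\ s,\ b_1,\ t,\ G_2),$$
where the blocks $G_1$ and $G_2$ have $3k-2$ and $k-1$ entries, respectively.

Suppose $\theta$ fixes $v$. If we insert two new points $p, q$ immediately after $v$ in $\alpha$ and let $\theta$ interchange them, then the only change to $\kappa$ is that $q, p$ are inserted immediately before the old successor of $v$. Applying this with $v = x$ and $v = t$, we may shorten $G_1$ and $G_2$ by even amounts. Three cases remain. In each, the entries of $\alpha$ are numbered $0, 1, 2, \dotsc$ from the left, and unnamed entries are starred:
$$\begin{array}{l|l|l|l}
 & \alpha & \theta & \kappa \\ \hline
k = 1 & (x, *, y, t, *, e, s) & (1\,6\,2\,4) & (0\,2\,4\,1\,6\,5\,3) \\
k \text{ even} & (x, y, e, s, *, t, *) & (1\,6\,4\,3) & (0\,2\,4\,3\,1\,6\,5) \\
k \geq 3 \text{ odd} & (x, *, y, e, s, *, t, *, *) & (1\,4\,2\,8\,5\,7) & (0\,3\,5\,7\,1\,4\,8\,2\,6)
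\end{array}$$
Every row satisfies (ii) and (iii).
\end{proof}

\begin{lemma}
$K_{8k+7}$ has a Hamiltonian embedding for all $k \geq 1$.
\label{lem-seven}
\end{lemma}
\begin{proof}
Let $N = 4k+3 \geq 7$, and form $\Phi_\theta$ from Lemma~\ref{lem-theta} with the following choices. The cyclic permutation
$$\rho = (\dotsc, -4, -3, -2, 0, -1, 1, 2, \dotsc)$$
is the usual order of $\Z_N$ with $-1$ and $0$ transposed. Its steps are $\pm 1$ and $2$, so it is admissible. Choose $\ell$ so that
$$\ell(x) = 0, \quad \ell(s) = 1, \quad \ell(t) = 2, \quad \ell(y) = 4, \quad \ell(\theta^{-1}(s)) = (N+5)/2.$$
These five vertices are distinct by (ii), and the five labels are distinct since $N \geq 7$. It follows that
$$\ell'(x') = 0, \quad \ell'(y') = -2, \quad \ell'(t') = -4, \quad \ell'(s') = -5.$$

The only edges missing from $\Phi_\theta$ are $xy$ and $x'y'$. Since $\theta(e) = e$, the only face that is not Hamiltonian is $L_e$, which misses exactly $x, y, x', y'$. We repair this with two local changes.

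The face $L_e$ contains $s' \to \infty \to s$. Starting from $\infty$, the face $B_0$ visits the vertices of $V$ in the order of the labels $N-1, N-2, \dotsc, 0$, and it contains the arcs $s' \to y$ and $y' \to s$. Hence $B_0 = (\infty, X, Y, S)$, where the paths $X$, $Y$, and $S$ run from $x'$ to $s'$, from $y$ to $y'$, and from $s$ to $x$, respectively. The first change is to replace $B_0$ by $(\infty, S, Y, X)$, and to replace $s' \to \infty \to s$ in $L_e$ by
$$s' \to y \to x \to \infty \to x' \to y' \to s.$$
The two new cycles are Hamiltonian. They use the same arcs as the old ones, together with the four arcs on the missing edges.

Next, $L_t$ contains $s \to t \to t' \to s'$ by (i) and (ii). From the labels, $B_{-3}$ contains $s \to t' \to t \to s'$; its detour through $\infty$ leaves from the vertex labeled $3$, so it does not interfere. The second change is to exchange these two subpaths. We now have a cover of $K_{2N+1}$ by Hamiltonian cycles.

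The corners at $\infty$, $t$, and $t'$ have only moved from one face to another, so those rotations are unchanged. At each of $x, y, x', y'$, the new neighbor has been inserted into one corner. The only other vertices affected are $s$ and $s'$. At each of these, the outgoing arcs have been exchanged between the corners of $L_e$ and $B_0$, and between the corners of $L_t$ and $B_{-3}$.

By (O1) with $c = -1$, these corners occur around $s$ in the order $L_e, L_t, B_0, B_{-3}$. For $s'$, we apply (O2) with $c = -(N+5)/2$. As $c \neq -2, 0$, the order there is $L_t, L_e, B_{-3}, B_0$. By (R), both rotations are still cyclic.
\end{proof}

\subsection{$K_{8r+6}$}

For the last residue, we first embed the octahedral graph, the complete graph minus a perfect matching, and then add the matching inside a single face.

\begin{lemma}
Suppose $F = (u_0, \dotsc, u_{n-1})$ is a face of a Hamiltonian embedding, and $\mu$ is a perfect matching of nonadjacent pairs, each with one even and one odd index. For $\epsilon = 0, 1$, let $F_\epsilon$ consist of the arcs
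$$u_i \to u_{i+1} \to \mu(u_{i+1}), \qquad i \equiv \epsilon \pmod{2}.$$
If $F_0$ and $F_1$ are Hamiltonian cycles, then replacing $F$ by them yields a Hamiltonian embedding of the graph with $\mu$ added. This applies, in particular, when $n/2$ is odd and $\mu(u_i) = u_{i+n/2}$ for all $i$.
\label{lem-matching}
\end{lemma}
\begin{proof}
The effect on the rotation of $u_i$ is to insert $\mu(u_i)$ between $u_{i-1}$ and $u_{i+1}$. In the special case, two steps along $F_\epsilon$ add $n/2+1$ to the index, and $\gcd(n/2+1, n) = 2$.
\end{proof}

We also need a replacement for the scaffold when $N$ is even.

\begin{lemma}
For $N \equiv 2 \pmod{4}$, $N \geq 6$, the graph $K_{N,N}$ has a Hamiltonian embedding and a perfect matching such that each face contains exactly one matching arc from $V$ to $V'$ and exactly one from $V'$ to $V$.
\label{lem-rainbow}
\end{lemma}
\begin{proof}
Let $M = N/2$ and $V = \Z_M \times \Z_2$. Let $f_1, f_2\colon \Z_M \to \Z_2$ be the indicator functions of $\{0\}$ and $\{0, 2\}$, respectively. For $(c, \eta) \in \Z_M \times \Z_2$, let $B_{c,\eta}$ consist of the arcs
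$$\begin{array}{ll}
(i, \epsilon) \to (j,\ \epsilon+\eta+f_1(j-i))' & \text{with } i+j = c, \\
(j, \epsilon)' \to (i,\ \epsilon+\eta+f_2(j-i)) & \text{with } i+j = c+1.
\end{array}$$
Each arc of $K_{N,N}$ is used once, and ignoring second coordinates gives the scaffold on $K_{M,M}$.

Because $M$ is odd, a face of that scaffold meets each value of $j-i$ once in each direction. One trip around it therefore changes the second coordinate by $\sum f_1 + \sum f_2 = 1$, so $B_{c,\eta}$ is a Hamiltonian cycle. Similarly, one trip around a rotation of the scaffold meets each value of $j-i$ once as an incoming arc and once as an outgoing arc. It changes the second coordinate of the neighbor by the same sum, so all rotations are cyclic.

Match $(i, 0)$ with $(i, 0)'$, and match $(i, 1)$ with $(i+1, 1)'$. Since $f_1(0) = f_2(0) = 1$ and $f_1(1) = f_2(1) = 0$, the face $B_{c,1}$ contains one matching arc of the first kind in each direction and none of the second kind. For $B_{c,0}$, the two kinds are interchanged.
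\end{proof}

\begin{lemma}
Let $N \equiv 2 \pmod{4}$, $N \geq 6$. Suppose $K_{N+1}$ has a cover by Hamiltonian cycles whose rotations are cyclic except possibly at $\infty$. If there is a permutation $\phi$ of $V$ with a fixed point such that $\alpha\phi$ and $\alpha\phi^{-1}$ are cyclic, then $K_{2N+2}$ has a Hamiltonian embedding.
\label{lem-six}
\end{lemma}
\begin{proof}
Name the vertices in Lemma~\ref{lem-rainbow} so that the matching edges are $vv'$. Using two new vertices $x$ and $y$, replace each arc $v \to v'$ by $v \to x \to v'$, and each arc $v' \to v$ by $v' \to y \to v$. Let $Q_v$ be the copy of $P_v$ on $V'$, this time in the same direction, and add the cycles
$$(x,\ P_v,\ y,\ Q_{\phi(v)}), \qquad v \in V.$$
We obtain a cover, by Hamiltonian cycles, of $K_{2N+2}$ minus the matching formed by $xy$ and the edges $vv'$.

The rotations $(\infty, p_1, \dotsc, p_{N-1})$ and $(v', q_1, \dotsc, q_{N-1})$ of $v$ combine into
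$$(x, p_1, \dotsc, p_{N-1}, y, q_1, \dotsc, q_{N-1}),$$
and the same happens at $v'$ with $x$ and $y$ interchanged. Two steps of the rotations of $x$ and $y$ act on $V$ as $\alpha\phi^{-1}$ and $\alpha\phi$, respectively. Thus, the cover is an embedding.

If $\phi(v) = v$, then the missing edges join the opposite vertices of the face $(x, P_v, y, Q_v)$. Since $N+1$ is odd, Lemma~\ref{lem-matching} adds all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ham}]
Necessity was noted earlier. For sufficiency, we induct on $n$. The case $n = 10$ is in Theorem~\ref{thm-es}, and $n = 14, 22$ are in Appendix~\ref{app-sporadic}. The remaining orders are handled as follows:
\begin{itemize}
\item For $n = 8r+2$ or $8r+3$, $r \geq 2$, apply Lemma~\ref{lem-double} to $K_{4r+2}$.
\item For $n = 8r+6$, $r \geq 3$, apply Lemma~\ref{lem-six} to $K_{4r+3}$, with $\phi$ the identity.
\item For $n = 8r+7$, $r \geq 1$, use Lemma~\ref{lem-seven}.
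\end{itemize}
None of these steps uses $K_6$, $K_7$, or $K_{11}$.
\end{proof}

\section{More good news: the genus of the joins}

When Euler's formula excludes a Hamiltonian embedding, the embeddings of Section~\ref{sec-ladder} are only one handle away from a genus embedding of the join.

\begin{lemma}
If $n \equiv 0, 1 \pmod{4}$ and $n \geq 5$, then $\gamma(\overline{K_{n-1}}+K_n) = g(n-1, n)$.
\label{lem-handle}
\end{lemma}
\begin{proof}
Propositions~\ref{prop-index1} and \ref{prop-index2} provide a near-Hamiltonian embedding of order $n$. By Euler's formula, its genus is $(n-1)(n-4)/4 = g(n-1,n)-1$. Place a new vertex in each face, and let $z$ be the one inside $w$. The result is a triangular embedding of $\overline{K_{n-1}}+K_n$ minus the edges $xy$, $xz$, and $yz$.

Any numbered vertex $v$ is adjacent to $x$, $y$, and $z$. Cut its rotation into three blocks just after these three neighbors, and transpose two of the blocks. This merges three distinct triangles into one face and so adds one handle. The new face is incident with $x$, $y$, and $z$, and the missing triangle can be drawn inside it.
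\end{proof}

Larger values of $m$ are reached with the diamond sum, which goes back to Bouchet~\cite{Bouchet-Bipartite} and was used for this purpose by Ellingham and Stephens~\cite{ES-Nonorientable, ES-Orientable}.

\begin{lemma}
For $m \geq 2$, $n \geq 3$, and $j \geq 0$,
$$\gamma(\overline{K_{m+j}}+K_n) \leq \gamma(\overline{K_m}+K_n) + \left\lceil \frac{j(n-2)}{4} \right\rceil.$$
\label{lem-diamond}
\end{lemma}
\begin{proof}
Take genus embeddings of $\overline{K_m}+K_n$ and $K_{j+2,n}$. In each, choose a vertex outside the distinguished set of $n$ vertices. Remove an open disk containing that vertex and its edges, whose boundary meets the graph only at its $n$ neighbors. Gluing the two boundaries together, neighbor to neighbor, embeds $\overline{K_{m+j}}+K_n$ in the connected sum.
\end{proof}

\begin{theorem}
If $n \geq 8$, $n \neq 11$, and $m \geq n-1$, then
$$\gamma(\overline{K_m}+K_n) = \left\lceil \frac{(m-2)(n-2)}{4} \right\rceil.$$
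\label{thm-main}
\end{theorem}
\begin{proof}
Only the upper bound needs proof. By Lemma~\ref{lem-diamond}, if the formula holds for some $m_0$ with $(m_0-2)(n-2)$ divisible by $4$, then it holds for all $m \geq m_0$.

For $n \equiv 2, 3 \pmod{4}$, Theorem~\ref{thm-ham} lets us take $m_0 = n-1$. For $n \equiv 0 \pmod{4}$, Lemma~\ref{lem-handle} covers $m = n-1$, and Theorem~\ref{thm-es} covers the rest.

Let $n \equiv 1 \pmod{4}$. Lemma~\ref{lem-handle} covers $m = n-1$, and then Lemma~\ref{lem-diamond} gives
$$\gamma(\overline{K_n}+K_n) \leq \frac{n^2-5n+8}{4} + \frac{n-1}{4} = \frac{(n-2)^2+3}{4} = g(n,n).$$
Finally, $\overline{K_{n+1}}+K_n$ is a subgraph of $\overline{K_n}+K_{n+1}$, which has genus $(n-1)(n-2)/4$ by Theorem~\ref{thm-ham}. Hence we may take $m_0 = n+1$.
\end{proof}

\section{Concluding Remarks}

A doubled ladder, followed by a doubling of the whole embedding, has given Hamiltonian embeddings of $K_n$ for all feasible $n \geq 14$. Equivalently, $K_{2n-1}-K_{n-1}$ triangulates an orientable surface for all such $n$. Since genus is monotone under taking subgraphs, Theorem~\ref{thm-main} also applies to every graph between $K_{m,n}$ and $\overline{K_m}+K_n$:

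\begin{proposition}
Let $G$ be any simple graph on $n$ vertices, where $n \geq 8$ and $n \neq 11$. Then $\gamma(\overline{K_m}+G) = g(m,n)$ for all $m \geq n-1$. In particular, this is the genus of every complete multipartite graph with one part of size $m$ and $n$ other vertices.
\end{proposition}

Some lower bound on $n$ is necessary: the complete digraph on six vertices has no Hamiltonian decomposition, so the formula fails for $(m,n) = (5,6)$. We have not attempted to classify the cases with $n \leq 7$. The exclusion of $n = 11$ may be only a limitation of our method, and we do not know whether $K_{11}$ has a Hamiltonian embedding. If it does, then Theorems~\ref{thm-ham} and \ref{thm-main} hold without that exception.

\appendix

\section{Two sporadic cases}\label{app-sporadic}

For $K_{14}$, we use an index 2 current graph with group $\Z_{12}$. Take the translates by even elements of the two base cycles
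$$\begin{array}{l}
F = (x, 4, 2, 6, 3, 7, 0, y, 5, 8, 1, 11, 10, 9), \\
F^* = (x, 1, 9, 4, 7, y, 0, 2, 10, 11, 8, 3, 5, 6).
\end{array}$$
The rotations of $0$ and $1$ are
$$\begin{array}{rrrrrrrrrrrrr}
0. & x & 10 & 8 & 9 & 5 & 3 & 7 & y & 2 & 4 & 1 & 11 \\
1. & x & 9 & 6 & 3 & 0 & 10 & y & 4 & 5 & 8 & 11 & 2
\end{array}$$
and those of $x$ and $y$ are $i \mapsto i+7$ and $i \mapsto i+5$, respectively. This is a Hamiltonian embedding of $K_{14}$ minus the matching formed by $xy$ and the pairs $\{i, i+6\}$. Each of these pairs is at odd distance along $F$, and Lemma~\ref{lem-matching} replaces $F$ with the Hamiltonian cycles
$$\begin{array}{l}
F_0 = (x, 4, 10, 9, 3, 7, 1, 11, 5, 8, 2, 6, 0, y), \\
F_1 = (4, 2, 8, 1, 7, 0, 6, 3, 9, x, y, 5, 11, 10).
\end{array}$$

For $K_{22}$, take all translates under $\Z_{10}$ of
$$(\infty, 0, 1, 3, 2, 7, 4, 8, 6, 9, 5).$$
They form a cover of $K_{11}$ in which the rotation of $0$ is $(\infty, 1, 5, 7, 6, 8, 9, 2, 3, 4)$ and $\alpha$ is the involution $i \mapsto i+5$. Let $\psi$ be any cyclic permutation of $\Z_{10}$ with $\psi(0) = 5$, and let $\phi = \alpha\psi$. Then $\phi$ fixes $0$, and both $\alpha\phi = \psi$ and $\alpha\phi^{-1} = \alpha\psi^{-1}\alpha$ are cyclic. Lemma~\ref{lem-six} now gives a Hamiltonian embedding of $K_{22}$.

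\end{document}
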